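\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CA}{\mathscr{A}}
\newcommand{\CX}{\mathscr{X}}
\newcommand{\CM}{\mathfrak{M}}
\newcommand{\CN}{\mathfrak{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\MT}{\mathbb{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Tp}{\mathscr{T}}
\DeclareMathOperator{\ISP}{\mathbb{ISP}}
\DeclareMathOperator{\IScP}{\mathbb{IS}_{\mathrm c}\mathbb{P}^{+}}
\DeclareMathOperator{\End}{End}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

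\begin{document}

\title{Natural dualities without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Natural duality theory represents algebras by continuous structure-preserving maps into a dualising object, traditionally a finite or compact one. Many classes have no such representation. We solve the existence problem when compactness is not required. A variety then has a strong multisorted natural duality if and only if it is residually small. For an arbitrary algebra $\mathbf N$ we give a necessary and sufficient condition for $\mathbb{ISP}(\mathbf N)$ to have a single-sorted duality. It holds for all groups, rings, loops, finite semigroups and idempotent algebras, and it fails for a three-element algebra. For a finite algebra of any of the kinds listed, the dualising algebra can be chosen locally compact and Polish, with just two endomorphisms in its alter ego.
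\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the question of which classes of algebras admit a natural duality. Its starting point is the treatment of distributive bilattices by Cabrer and Priestley~\cite{CP}, which has two stages. Each variety is first expressed as $\ISP(\CN)$, for a set $\CN$ of algebras. A general theorem then supplies a strong duality, given by hom-functors and multisorted where necessary. The second stage depends on the generators being finite and having lattice reducts. We shall show that, if the dualising object need not be compact, then the first stage is all that is required.

In the finite theory, for which the standard reference is~\cite{CD98}, some such hypothesis cannot be avoided. A finite algebra generating a congruence-distributive variety is dualisable only if it has a near-unanimity term~\cite{DHM}, and in the congruence-modular case a cube term is necessary~\cite{Moore}. The non-dualisable algebras include the two-element implication algebra~\cite{DW83}, the finite non-abelian nilpotent groups~\cite{QS}, the ring $\mathbb Z_8$~\cite{Sz} and many semigroups~\cite{Jackson}. Changing the finite generator makes no difference~\cite{DWil}, and for certain graph algebras neither does the use of infinitary relations~\cite{DILM}. Haviar~\cite{Haviar} surveys the resulting Dualisability Problem.

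Much less is known about infinite dualising objects. Davey and Werner~\cite{DW83} allowed compact ones, so as to include Pontryagin duality. Thirty years later Davey, Haviar and Priestley~\cite{DHP} reported that there was little general theory and that examples remained ``tantalisingly scarce''. The categorical setting for non-compact objects is well established~\cite{PT,BKR}. The work closest to ours is that of Abbadini and P\v renosil~\cite{AP}, who use an infinite discrete algebra. They treat the finitely valued members of the class it generates, under hypotheses which include relative congruence distributivity and, for a relational description of the duals, a near-unanimity term.

Our approach differs in that we construct the topology of the dualising object, and use it to do the work usually done by special terms. The functors are still hom-functors, the duals carry the topology of pointwise convergence, and all operations and relations are finitary. We obtain three main results.
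\begin{enumerate}
\item For every set $\CN$ of algebras, $\ISP(\CN)$ has a strong multisorted natural duality whose sorts are finite products of members of $\CN$ (Theorem~\ref{thm:multi}). So a variety has such a duality exactly when it is residually small.
\item A single sort suffices for $\ISP(\N)$ exactly when an algebraic interpolation condition holds (Theorem~\ref{thm:single}). This condition is automatic if every algebra in the class has a one-element subalgebra.
\item If in addition $\N$ is finite, then there is a locally compact Polish dualising algebra whose alter ego consists of two endomorphisms (Theorem~\ref{thm:two}). The duality can be upgraded so that it is strong at all countable algebras, and at all algebras in the congruence-distributive case (Theorem~\ref{thm:strong}).
\end{enumerate}
The third result applies to each of the non-dualisable examples named above.

Section~\ref{sec:frame} fixes the framework and Section~\ref{sec:multi} proves the first result. Section~\ref{sec:restr} introduces the restricted products used in Sections~\ref{sec:single} and~\ref{sec:lc} to prove the other two. Section~\ref{sec:app} gives applications. It also shows that one sort is not always enough, and that the locally compact algebra cannot in general be replaced by a compact or a discrete one.

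\section{The natural duality framework}\label{sec:frame}

Algebras have non-empty universes and finitary operations. The language $L$ may be of any size. Let $\CA=\ISP(\CM)$, where $\CM=\{\M_j\mid j\in J\}$ is a set of algebras, the \emph{sorts}, with pairwise disjoint universes. Let $M$ be the union of these universes. Powers are formed by sorts: for a non-empty set~$S$,
\[
M^{[S]}=\bigcup_{j\in J}M_j^S\ \subseteq\ M^S .
\]
Given a topology on $M$, we regard $M^{[S]}$ as a subspace of the product space $M^S$. An \emph{alter ego} $\MT$ consists of the set $M$ together with
\begin{enumerate}
\item[(a)] a Hausdorff topology $\Tp$ for which each term in $n\geq1$ variables induces a continuous map $M^{[n]}\to M$;
\item[(b)] a set of relations, each a closed subalgebra of a finite product of sorts;
\item[(c)] a set of operations, possibly partial, each a continuous homomorphism from a closed subalgebra of a finite product of sorts into a sort. A nullary operation names a one-element subalgebra.
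\end{enumerate}
With one sort, (a) says that $\M$ is a Hausdorff topological algebra, and we have the setting of~\cite{DW83} without compactness. With finitely many finite sorts we have the multisorted setting of~\cite{DP87}, as used in \cite[Section~9]{CP}. When there are infinitely many sorts we do not require them to be open in~$M$.

Relations and operations lift pointwise to $M^{[S]}$. Let $\CX=\IScP(\MT)$ be the category of isomorphic copies of closed substructures of these powers. Its morphisms are the continuous maps preserving sorts, relations and operations. For $\A\in\CA$ and $\X\in\CX$ put
\[
\D(\A)=\bigcup_{j\in J}\CA(\A,\M_j)\qquad\text{and}\qquad \E(\X)=\CX(\X,\MT).
\]
By (a)--(c), $\D(\A)$ is a closed substructure of $\MT^{[A]}$ and $\E(\X)$ is a subalgebra of a product of sorts. On morphisms $\D$ and $\E$ act by composition. The map $e_{\A}\colon\A\to\E\D(\A)$ given by $e_{\A}(a)(x)=x(a)$ is an embedding, and $\MT$ \emph{yields a duality} on $\CA$ if each $e_{\A}$ is surjective. If $\D(\A)$ is empty there is nothing to check, since $\E\D(\A)$ then has one element.

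We say that a duality is \emph{strong at $\A$} if no proper closed substructure of $\D(\A)$ separates the elements of $\A$, and \emph{strong} if it is strong at every $\A\in\CA$. This is the term-closure form of the usual definition; see \cite[Chapter~3]{CD98}. It has the usual consequences.

\begin{lem}\label{lem:strong}
Assume that $\MT$ yields a duality on $\CA$.
\begin{enumerate}
\item[(i)] The functor $\D$ is full and faithful.
\item[(ii)] Let $\X$ be a closed substructure of $\MT^{[S]}$, and let $\A$ be the subalgebra of $\E(\X)$ generated by the projections $\pi_s$, for $s\in S$. If the duality is strong at $\A$, then $\X\cong\D(\A)$ and every morphism $\X\to\MT$ is the restriction of a term function.
\end{enumerate}
In particular, a strong duality is a dual equivalence between $\CA$ and $\CX$, and $\MT$ is then injective in~$\CX$.
\end{lem}

\begin{proof}
A morphism $\psi\colon\D(\B)\to\D(\A)$ equals $\D(u)$ for exactly one homomorphism $u$, namely $u(a)=e_{\B}^{-1}(e_{\A}(a)\circ\psi)$. This gives (i).

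For (ii), consider the map $u\mapsto(u(\pi_s))_{s\in S}$ from $\D(\A)$ into $\MT^{[S]}$. Since the $\pi_s$ generate $\A$, conditions (a)--(c) make this an embedding of topological structures. It sends evaluation at $x\in X$ to $x$. The inverse image of $X$ is therefore a closed substructure which separates the elements of $\A$, and so is all of $\D(\A)$. Hence $\X\cong\D(\A)$, and the duality gives $\E(\X)=\A$.
\end{proof}

\section{A strong duality for every residually small variety}\label{sec:multi}

Let $\CN$ be a non-empty set of algebras with disjoint universes, and let $\CA=\ISP(\CN)$. We shall take many copies of the finite products of members of $\CN$, and make them accumulate at the members of $\CN$ along partial homomorphisms.

Let $P$ be a finite subset of an algebra and $\Sigma$ a finite subset of $L$. Define $P^{\Sigma,0}=P$ and
\[
P^{\Sigma,d+1}=P^{\Sigma,d}\cup\{\,f(\bar c)\mid f\in\Sigma\text{ and }\bar c\text{ is a tuple from }P^{\Sigma,d}\,\}\qquad(d\geq0),
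\]
and put $P^{\Sigma,d}=\emptyset$ for $d<0$. These sets are finite, and $w(P^{\Sigma,d})=w(P)^{\Sigma,d}$ for any homomorphism~$w$. A \emph{chart} $j$ consists of
\begin{enumerate}
\item[(i)] algebras $\N_1,\dots,\N_k\in\CN$, where $k\geq1$, and a finite subset $P_j$ of their product;
\item[(ii)] a finite set $\Sigma_j\subseteq L$ and an integer $d_j\geq1$;
\item[(iii)] an algebra $\N\in\CN$ and a map $\varphi_j\colon P_j^{\Sigma_j,d_j}\to N$ such that $\varphi_j(f(\bar c))=f(\varphi_j(\bar c))$ for all $f\in\Sigma_j$ and all tuples $\bar c$ from $P_j^{\Sigma_j,d_j-1}$.
\end{enumerate}
We do not require $\varphi_j$ to extend to a homomorphism. The charts form a set. As sorts we take the members of $\CN$, called \emph{base sorts}, and for each chart $j$ a new copy $\M_j$ of $\N_1\times\dots\times\N_k$. We regard $P_j$ as a subset of $M_j$.

The points of each $M_j$ are declared to be isolated. A point $n$ of a base sort has as basic neighbourhoods the sets
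\[
U(n;\Sigma,r)=\{n\}\cup\bigcup_{j\,:\,\Sigma_j\supseteq\Sigma}\bigl\{\,c\in P_j^{\Sigma_j,\,d_j-r}\bigm|\varphi_j(c)=n\,\bigr\},
\]
for finite $\Sigma\subseteq L$ and $r\geq0$. These sets decrease as $\Sigma$ and $r$ increase, and all their points other than $n$ are isolated. So we have defined a topology $\Tp$, in which each sort is a discrete subspace.

\begin{lem}\label{lem:top}
The topology $\Tp$ satisfies condition {\upshape(a)} of Section~{\upshape\ref{sec:frame}}.
\end{lem}

\begin{proof}
Basic neighbourhoods of distinct base points are disjoint, and $U(n;\Sigma,r)$ misses $M_j$ once $r>d_j$. Hence $\Tp$ is Hausdorff.

Let $t$ be a term in $m\geq1$ variables, of depth $q$, whose symbols lie in the finite set $\Sigma'$. (Variables have depth $0$ and nullary symbols have depth $1$.) We need only check continuity at a tuple $\bar n$ in a base sort. Let $\bar c\in M_j^m$ satisfy $c_i\in U(n_i;\Sigma\cup\Sigma',r+q)$ for each $i$. Then $\Sigma_j\supseteq\Sigma\cup\Sigma'$ and $d_j\geq r+q$. Induction on $t$ gives
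\[
t(\bar c)\in P_j^{\Sigma_j,\,d_j-r}\qquad\text{and}\qquad\varphi_j(t(\bar c))=t(\bar n).
\]
Thus $t(\bar c)\in U(t(\bar n);\Sigma,r)$.
\end{proof}

The alter ego $\MT$ has no relations. For each chart $j$ it has the projections $\M_j\to\N_i$ and the $k$-ary \emph{tupling} operation $\N_1\times\dots\times\N_k\to\M_j$, which sends a tuple to its copy. It also has a nullary operation for each one-element subalgebra of a base sort.

\begin{thm}[Multisorted Strong Duality Theorem]\label{thm:multi}
For every non-empty set $\CN$ of algebras of a common language, $\MT$ yields a strong duality on $\ISP(\CN)$.
\end{thm}

\begin{proof}
Let $\A\in\CA$ and let $H$ be the set of homomorphisms from $\A$ into base sorts. An element of $\D(\A)$ of sort $j$ is a tuple $w=(y_1,\dots,y_k)$ of members of $H$. Each $y\in H$ has a neighbourhood base consisting of the sets
\[
W(y;F,\Sigma,r)=\{\,w\in\D(\A)\mid w(a)\in U(y(a);\Sigma,r)\text{ for all }a\in F\,\},
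\]
where $F\subseteq A$ is finite and non-empty, $\Sigma\subseteq L$ is finite and $r\geq1$.

\smallskip
\noindent\textbf{Step 1: every morphism is an evaluation.}
We may assume that $H\ne\emptyset$. Let $\alpha\colon\D(\A)\to\MT$ be a morphism. Since $\alpha$ preserves the projections,
\begin{equation}\label{eq:tuple}
\alpha\bigl((y_1,\dots,y_k)\bigr)=(\alpha(y_1),\dots,\alpha(y_k))
\end{equation}
in each sort $j$. Fix $y_1\in H$. By continuity, $\alpha$ maps some $W(y_1;F,\Sigma,r)$ into $U(\alpha(y_1);\emptyset,0)$. Let $B$ be the finite set $F^{\Sigma,r}$. We claim that $\alpha=e_{\A}(b)$ for some $b\in B$.

Suppose not. By \eqref{eq:tuple}, for each $b\in B$ there is $y\in H$ with $\alpha(y)\ne y(b)$. List these homomorphisms as $y_2,\dots,y_k$, and put $w=(y_1,\dots,y_k)$. Take the chart $j$ on the codomain of $w$ for which
\[
P_j=w(F),\qquad\Sigma_j=\Sigma,\qquad d_j=r,
\]
and $\varphi_j$ is the restriction of the first projection. Regarded as an element of sort $j$, the map $w$ lies in $W(y_1;F,\Sigma,r)$. Therefore $\alpha(w)\in P_j^{\Sigma,r}=w(B)$. By \eqref{eq:tuple}, some $b\in B$ satisfies $\alpha(y_i)=y_i(b)$ for all $i$. This contradicts the choice of $y_2,\dots,y_k$.

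\smallskip
\noindent\textbf{Step 2: the duality is strong.}
Let $\X$ be a closed substructure of $\D(\A)$ which separates the elements of $\A$, and put $Y=X\cap H$. Closure under the projections shows that $Y$ separates the elements of $\A$. By closure under tupling, it is enough to prove that $Y=H$.

If $\A$ is trivial, the nullary operations give $Y=H$. Otherwise $Y\neq\emptyset$. Let $y\in H$ and consider a neighbourhood $W(y;F,\Sigma,r)$. Choose $y_1,\dots,y_k\in Y$, with $k\geq1$, so that $w=(y_1,\dots,y_k)$ is injective on $F^{\Sigma,r}$. Define $P_j$, $\Sigma_j$ and $d_j$ as in Step~1, but now put
\[
\varphi_j(w(b))=y(b)\qquad(b\in F^{\Sigma,r}).
\]
As $w$ and $y$ are homomorphisms, this defines a chart $j$. The element $w$ of sort $j$ belongs to $X$, by tupling, and to $W(y;F,\Sigma,r)$. Since $X$ is closed, $y\in X$.
\end{proof}

\begin{coro}\label{cor:RS}
For a variety $\CA$ the following are equivalent:
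\begin{enumerate}
\item[(i)] $\CA$ is residually small;
\item[(ii)] $\CA$ has a multisorted natural duality;
\item[(iii)] $\CA$ has a strong multisorted natural duality whose alter ego has only total operations.
\end{enumerate}
\end{coro}

\begin{proof}
Given (i), apply the theorem to a set of algebras in $\CA$ containing a copy of each subdirectly irreducible member. This gives (iii), and hence (ii). Given (ii), each subdirectly irreducible member embeds in one of the sorts, and these form a set.
\end{proof}

\section{Restricted products}\label{sec:restr}

From now on $\CA=\ISP(\N)$, where $\N$ is a non-trivial algebra, and we look for a duality with one sort. Our tool is the restricted product, familiar from the construction of the ad\`eles.

A \emph{block} is a triple $(I_j,\C_j,z_j)$ consisting of a non-empty set $I_j$, a subalgebra $\C_j$ of $\N^{I_j}$ and a homomorphism $z_j\colon\N\to\C_j$. It is \emph{plain} if $|I_j|=1$, $\C_j=\N$ and $z_j$ is the identity. Let $\lambda=\max(|N|,|L|,\aleph_0)$. The \emph{test exponents} are the positive integers if $\N$ is finite; if $\N$ is infinite, $\lambda$ is the only test exponent. A family of blocks, indexed by a set $J$ and with the $I_j$ pairwise disjoint, is \emph{adequate} if it contains
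\begin{enumerate}
\item[(i)] infinitely many plain blocks;
\item[(ii)] for each test exponent $\nu$ and each $\C\leq\N^{\nu}$ admitting a homomorphism $\N\to\C$, infinitely many blocks for which $(I_j,\C_j)$ is a copy of $(\nu,\C)$.
\end{enumerate}

Fix an adequate family and put $I=\bigcup_jI_j$. Give each $N^{I_j}$ the discrete topology. For finite $K\subseteq J$ let
\[
\M_K=\prod_{j\in K}\N^{I_j}\times\prod_{j\in J\setminus K}\C_j,
\]
with the product topology. If $K\subseteq K'$ then $\M_K$ is an open subalgebra of $\M_{K'}$. The \emph{restricted product} $\M$ is the union of the $\M_K$, topologised so that each of them is an open subspace. It is a Hausdorff topological algebra and a subalgebra of $\N^I$. If every $C_j$ is finite, then $\M$ is locally compact. If also $I$ is countable and every $N^{I_j}$ is finite, then $\M$ is second countable, and so Polish.

The coordinate maps $p_i\colon\M\to\N$, for $i\in I$, are continuous when $N$ is discrete. Define $\iota\colon\N\to\M_{\emptyset}$ by $\iota(n)=(z_j(n))_{j\in J}$, and let $o\in I$ be the coordinate of a plain block. Then $p_o\iota$ is the identity. Consequently $\ISP(\M)=\CA$, and each $\iota p_i$ is a continuous endomorphism of~$\M$.

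Let $\A\in\CA$. We call a map $g\colon\CA(\A,\N)\to N$ \emph{polynomial} if there are a term $t$ and finite tuples $\bar a$ from $A$ and $\bar c$ from $N$ such that
\begin{equation}\label{eq:poly}
g(y)=t\bigl(y(\bar a),e(\bar c)\bigr)\qquad\text{for all }y\in\CA(\A,\N)\text{ and all }e\in\End\N .
\end{equation}
Thus parameters are allowed, provided that the value is unchanged when an endomorphism is applied to them.

\begin{prop}\label{prop:poly}
Assume that $\CA(\A,\N)\neq\emptyset$. Let $\alpha\colon\CA(\A,\M)\to M$ be a continuous map which preserves $\iota p_i$ for every $i\in I$. Then there is a polynomial map $g\colon\CA(\A,\N)\to N$ such that
\begin{equation}\label{eq:coord}
p_i(\alpha(x))=g(p_ix)\qquad\text{for all }x\in\CA(\A,\M)\text{ and }i\in I.
\end{equation}
\end{prop}

\begin{proof}
Define $g(y)=p_o(\alpha(\iota y))$. Then
\[
g(p_ix)=p_o(\alpha(\iota p_ix))=p_o\iota p_i(\alpha(x))=p_i(\alpha(x)),
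\]
which is \eqref{eq:coord}. For a homomorphism $w=(y_s)_{s\in S}\colon\A\to\N^S$, write $g(w)$ for $(g(y_s))_{s\in S}$.

Fix $y_0\in\CA(\A,\N)$ and put $x_0=\iota y_0$. The point $\alpha(x_0)$ lies in some open subalgebra $\M_{K_0}$, while $x_0$ takes its values in $\M_\emptyset$. By continuity there are a finite non-empty set $F\subseteq A$ and a finite set $K$, with $K_0\subseteq K\subseteq J$, having the following property. If, for every $a\in F$, the point $x(a)$ lies in $M_\emptyset$ and agrees with $x_0(a)$ on the blocks in $K$, then $\alpha(x)\in M_{K_0}$.

Let $j\notin K$ and let $w\colon\A\to\N^{I_j}$ be a homomorphism. Replacing the $j$th block of $x_0$ by $w$ gives a homomorphism $x\colon\A\to\M$. The property just stated, together with \eqref{eq:coord}, shows that
\begin{equation}\label{eq:block}
w(F)\subseteq C_j\ \Longrightarrow\ g(w)\in C_j .
\end{equation}

Let $\bar a$ enumerate $F$. Let $\Pi$ be the set of all maps $N^F\times\End\N\to N$ of the form $(\bar n,e)\mapsto t(\bar n,e(\bar c))$, for a term $t$ and a tuple $\bar c$ from $N$. Then $1\leq|\Pi|\leq\lambda$, and $\Pi$ is finite if $N$ is. So we may list $\Pi$ as $(\pi_s)_{s<\nu}$, possibly with repetitions, for some test exponent $\nu$.

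Suppose that $g$ is not polynomial. For each $s<\nu$ choose $y_s\in\CA(\A,\N)$ and $e_s\in\End\N$ with
\[
g(y_s)\neq\pi_s(y_s(\bar a),e_s).
\]
Put $w=(y_s)_{s<\nu}$ and $z=(e_s)_{s<\nu}$, and let $\C\leq\N^\nu$ be generated by $w(F)\cup z(N)$. Since $z$ maps $\N$ into $\C$, some block outside $K$ is a copy of $(\nu,\C)$. By \eqref{eq:block}, $g(w)\in C$. Hence $g(w)=t(w(\bar a),z(\bar c))$ for some $t$ and $\bar c$. But this equation fails at any coordinate $s$ for which $\pi_s$ is the map defined by $t$ and $\bar c$.
\end{proof}

\section{Single-sorted natural dualities}\label{sec:single}

Polynomial maps are continuous in every topological algebra. So Proposition~\ref{prop:poly} removes all the unwanted maps that a choice of topology can remove, and this leads to an exact criterion.

A map $g\colon\CA(\A,\N)\to N$ is an \emph{evaluation} if it has the form $y\mapsto y(a)$ for some $a\in A$. For a cardinal $\kappa\geq1$, it is \emph{$\kappa$-local} if it agrees with an evaluation on each subset of its domain of size at most $\kappa$. Consider the condition
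\begin{enumerate}
\item[$(\mathrm P_\kappa)$] for every $\A\in\CA$, every $\kappa$-local polynomial map $\CA(\A,\N)\to N$ is an evaluation.
\end{enumerate}

\begin{thm}[Single-sorted Duality Theorem]\label{thm:single}
Let $\N$ be a non-trivial algebra and $\CA=\ISP(\N)$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a Hausdorff topological algebra $\M$, with $\ISP(\M)=\CA$, having an alter ego which yields a duality on $\CA$;
\item[(ii)] $(\mathrm P_\kappa)$ holds for some cardinal $\kappa$.
\end{enumerate}
If these conditions hold and $\N$ is finite, then $\M$ can be chosen locally compact. If $\kappa$ is also finite, then $\M$ can be chosen Polish as well.
\end{thm}

\begin{proof}
Assume (i). The set $Q=\CA(\M,\N)$ separates the elements of $\M$, and $\CA(\N,\M)$ separates the elements of $\N$. Put $\kappa=|Q|+\aleph_0$ and fix $f_0\in\CA(\N,\M)$. Let $g$ be a $\kappa$-local map satisfying \eqref{eq:poly}. Define a continuous map $\alpha\colon\D(\A)\to M$ by
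\[
\alpha(x)=t(x(\bar a),f_0(\bar c)).
\]
For $p\in Q$ we have $pf_0\in\End\N$, and hence $p(\alpha(x))=g(px)$.

Given $x_1,\dots,x_n\in\D(\A)$, choose $b\in A$ such that $g$ agrees with evaluation at $b$ on all the maps $px_l$, for $p\in Q$ and $1\leq l\leq n$. Then $\alpha(x_l)=x_l(b)$ for each $l$. It follows that $\alpha$ preserves every relation and operation of the alter ego. So $\alpha=e_{\A}(a)$ for some $a\in A$.

Now let $y\in\CA(\A,\N)$ and $f\in\CA(\N,\M)$. Choose $b\in A$ such that $g$ agrees with evaluation at $b$ on $y$ and on all the maps $pfy$, for $p\in Q$. Then
\[
f(y(a))=\alpha(fy)=f(y(b))=f(g(y)).
\]
As $f$ was arbitrary, $g(y)=y(a)$. This proves (ii).

Conversely, assume $(\mathrm P_\kappa)$. Take an adequate family, countable if $\N$ is finite. Add one further block, indexed by $*$, in which $|I_*|=\kappa$ and $z_*$ is the diagonal map onto $\C_*$. Let $\M$ be the restricted product. Include in its alter ego the endomorphisms $\iota p_i$ and the clopen unary relations
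\[
r_{\B}=\{\,m\in M\mid m{\restriction}_{I_*}\in B\,\}\qquad(\B\leq\N^{I_*}).
\]
Let $\alpha\colon\D(\A)\to\MT$ be a morphism, with $\D(\A)\neq\emptyset$, and let $g$ be the polynomial map supplied by Proposition~\ref{prop:poly}. Given a homomorphism $w\colon\A\to\N^{I_*}$, replace block $*$ of any member of $\D(\A)$ by $w$. The resulting homomorphism $x$ takes its values in $r_{w(\A)}$. So $\alpha(x)\in r_{w(\A)}$, that is, $g(w)\in w(A)$. Thus $g$ is $\kappa$-local, and hence an evaluation. By \eqref{eq:coord}, so is $\alpha$.

If $\N$ is finite then all the $C_j$, including $C_*$, are finite. The last two assertions follow.
\end{proof}

In many cases no locality is needed. Let $\mathbf F_{\CA}(1)$ be the free algebra in $\CA$ on one generator, and consider the condition
\begin{enumerate}
\item[(U)] there is a homomorphism $\N\to\mathbf F_{\CA}(1)$.
\end{enumerate}
For finite $\N$ this says that $\N$ has a unifier, in the sense used in \cite[Section~8]{CP}. It holds whenever $\mathbf F_{\CA}(1)$ has a one-element subalgebra.

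\begin{lem}\label{lem:U}
If {\upshape(U)} holds, then every polynomial map is an evaluation. In particular, $\CA$ has a single-sorted natural duality.
\end{lem}

\begin{proof}
For any $\A\in\CA$, condition (U) gives a homomorphism $z\colon\N\to\A$. Taking $e=yz$ in \eqref{eq:poly}, we obtain $g(y)=y\bigl(t(\bar a,z(\bar c))\bigr)$.
\end{proof}

\begin{coro}\label{cor:pointed}
Let $\CA$ be a non-trivial variety in which every algebra has a one-element subalgebra. Then $\CA$ has a single-sorted natural duality if and only if it is residually small.
\end{coro}

\begin{proof}
Necessity is part of Corollary~\ref{cor:RS}. For sufficiency let $\N$ be the product of a set of representatives of the subdirectly irreducible members of $\CA$. The one-element subalgebras allow each factor to be embedded in $\N$. So $\CA=\ISP(\N)$, and Lemma~\ref{lem:U} applies.
\end{proof}

\section{Locally compact dualities for finite algebras}\label{sec:lc}

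Throughout this section $\N$ is a finite non-trivial algebra satisfying (U), and $\M$ is the restricted product of a countable adequate family in which every $I_j$ is finite. Thus $\M$ is locally compact and Polish. By (U), every subalgebra of a finite power of $\N$ occurs in infinitely many blocks. We show first that the alter ego can be made very small.

\begin{thm}[Two Endomorphisms Theorem]\label{thm:two}
There are continuous endomorphisms $\sigma$ and $\tau$ of $\M$ such that $\MT=(M;\sigma,\tau,\Tp)$ yields a duality on $\ISP(\N)$.
\end{thm}

\begin{proof}
Let $o_0,o_1,\dots$ enumerate the coordinates of the plain blocks. For a sequence $s=(s_0,s_1,\dots)$ in $I$, define $f_s\colon\M\to\M_\emptyset$ as follows. Coordinate $o_n$ of $f_s(m)$ is $p_{s_n}(m)$, and each non-plain block $j$ of $f_s(m)$ is $z_j(p_{s_0}(m))$. Since $\M_\emptyset$ has the product topology, $f_s$ is a continuous endomorphism of $\M$. If $s$ is constant with value $i$, then $f_s=\iota p_i$.

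Choose a sequence $s$ which contains arbitrarily long constant runs of each $i\in I$. Put
\[
\sigma=f_{(o_1,o_2,\dots)}\qquad\text{and}\qquad\tau=f_s.
\]
Then $\sigma^n\tau=f_{(s_n,s_{n+1},\dots)}$ for each $n$. Given $i\in I$, let $n_k$ be the start of a run of $k$ entries equal to~$i$. Then $\sigma^{n_k}\tau$ converges pointwise to $\iota p_i$ as $k\to\infty$.

Let $\alpha\colon\D(\A)\to M$ be continuous and preserve $\sigma$ and $\tau$. For $x\in\D(\A)$,
\[
\alpha(\iota p_ix)=\lim_k\alpha(\sigma^{n_k}\tau x)=\lim_k\sigma^{n_k}\tau(\alpha(x))=\iota p_i(\alpha(x)).
\]
Proposition~\ref{prop:poly} and Lemma~\ref{lem:U} now show that $\alpha=e_{\A}(a)$ for some $a\in A$.
\end{proof}

\begin{coro}\label{cor:limits}
The quasivariety $\ISP(\N)$ is dually equivalent to the closure of $(M;\sigma,\tau,\Tp)$ under limits of non-empty diagrams, in the category of Hausdorff spaces with two continuous self-maps.
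\end{coro}

\begin{proof}
The category $\CA$ has colimits of non-empty diagrams. The functor $\D$ takes them to limits, since the topology of $\D(\A)$ is determined by the evaluations at any generating set of $\A$. As $\D$ is full and faithful, its image is closed, up to isomorphism, under such limits. Conversely, each member of $\CA$ is a coequaliser of homomorphisms between free algebras, and the duals of free algebras are powers of $\MT$.
\end{proof}

To obtain strongness we enlarge the alter ego. Let $\MT^+$ have as its operations all continuous homomorphisms into $\M$ from closed subalgebras of finite powers of $\M$, including the nullary operations. By Theorem~\ref{thm:two}, $\MT^+$ yields a duality.

\begin{thm}\label{thm:strong}
The duality given by $\MT^+$ is strong at $\A$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\A$ is countable;
\item[(ii)] $\N$ generates a congruence-distributive variety;
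\item[(iii)] $\N$ is injective in $\CA$.
\end{enumerate}
In particular, the countable members of $\CA$ are always dually equivalent to the closed substructures of countable powers of $\MT^+$. In cases {\upshape(ii)} and {\upshape(iii)} the duality is strong.
\end{thm}

\begin{proof}
Let $\X$ be a closed substructure of $\D(\A)$ which separates the elements of $\A$. If $\A$ is trivial, the nullary operations give $X=\D(\A)$. Assume that $\A$ is non-trivial, and put
\[
Y=\{\,y\in\CA(\A,\N)\mid\iota y\in X\,\}.
\]
This set is closed in $N^A$. It contains $p_ix$ for all $x\in X$ and $i\in I$, so it separates the elements of~$\A$. Fix $y_0\in Y$. We shall use the following observation, for $x\in\D(\A)$ and $k\geq1$:
\begin{equation}\label{eq:factor}
y_1,\dots,y_k\in Y\ \text{ and }\ \ker y_1\cap\dots\cap\ker y_k\subseteq\ker x\ \Longrightarrow\ x\in X.
\end{equation}
Indeed, $x$ is then obtained from $\iota y_1,\dots,\iota y_k$ by applying a partial operation with finite domain.

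\smallskip
\noindent\textbf{Case (i).}
As $\CA$ is locally finite, $\A$ is the union of a chain $\A_0\leq\A_1\leq\cdots$ of finite subalgebras. For each $n$ choose a finite non-empty tuple $w_n$ of members of $Y$ which is injective on $A_{n+1}$. Choose distinct blocks $j_n$ such that $w_n$ maps into $\N^{I_{j_n}}$ and $C_{j_n}=w_n(A_n)$.

Let $x$ be obtained from $\iota y_0$ by replacing block $j_n$ by $w_n$, for every $n$. If $a\in A_l$ then $w_n(a)\in C_{j_n}$ for all $n\geq l$. So $x$ is an injective homomorphism into $\M$, and it is the pointwise limit of the homomorphisms in which only the first finitely many replacements are made. These belong to $X$ by \eqref{eq:factor}, whence $x\in X$.

If $a\in A_{n+1}\setminus A_n$ then $w_n(a)\notin C_{j_n}$. Thus $x(A)$ meets each of the open sets $M_K$ in a finite set, and so it is closed and discrete. For any $h\in\D(\A)$, the map $hx^{-1}\colon x(\A)\to\M$ is therefore an operation of $\MT^+$. Applying it to $x$ gives $h\in X$.

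\smallskip
\noindent\textbf{Cases (ii) and (iii).}
We claim that $Y=\CA(\A,\N)$. Let $y\in\CA(\A,\N)$.

In case (ii) we argue as in the finite theory. Write $\ker y$ as a finite intersection of proper meet-irreducible congruences, and regard $\A$ as a subalgebra of $\N^Y$. By J\'onsson's Lemma~\cite{Jon}, each of these congruences contains the congruence induced by an ultrafilter on $Y$. Since $N$ is finite, the latter is the kernel of the limit of that ultrafilter, and the limit belongs to $Y$. Now \eqref{eq:factor} gives $y\in Y$.

In case (iii), let $\B\leq\A$ be finite and choose $w=(y_1,\dots,y_k)$ in $Y^k$ which is injective on $B$. There is a homomorphism $h\colon\N^k\to\N$ such that $hw$ agrees with $y$ on $B$. By \eqref{eq:factor}, $hw\in Y$. Since $Y$ is closed, $y\in Y$.

The claim and \eqref{eq:factor} show that $X$ contains every member of $\D(\A)$ with finite image. These are dense. To see this, given $x\in\D(\A)$ and a finite set $K\subseteq J$, let $x_K$ agree with $x$ on the blocks in $K$ and with $\iota y_0$ elsewhere. Each $x_K$ has finite image, and $x_K$ converges to $x$ as $K$ increases. Hence $X=\D(\A)$.

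The final assertions follow from Lemma~\ref{lem:strong}, since countably generated members of $\CA$ are countable.
\end{proof}

\section{Applications and counterexamples}\label{sec:app}

\subsection*{Classical algebras and bilattices}

Condition (U) holds for groups, monoids, loops, modules, Lie algebras and rings (with no constant for an identity), since each has a one-element subalgebra named by a constant. It also holds for all idempotent algebras. For example, the class of residually finite groups has a single-sorted duality: take $\N$ to be the product of all finite groups, one of each isomorphism type.

The results of Section~\ref{sec:lc} apply to every finite non-trivial algebra of these kinds. They apply to finite semigroups, because $\mathbf F_{\CA}(1)$ is then finite and contains an idempotent. They also apply to $\mathbb Z_8$ as a ring with identity, since it is initial in its quasivariety.

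Unbounded pre-bilattices are idempotent, and in an unbounded bilattice each element $a\land_k\neg a$ forms a one-element subalgebra. So $\ISP(\N)$ has a single-sorted duality for any such $\N$, with no assumption of finiteness, distributivity or interlacing. Theorem~\ref{thm:multi} covers the bounded case and arbitrary expansions.

\subsection*{Inherent non-dualisability}

A finite algebra is called inherently non-dualisable if it embeds in no finite dualisable algebra; see~\cite{DILM}. In the absence of constants this phenomenon has no locally compact counterpart.

\begin{coro}\label{cor:inherent}
Every finite algebra in a language without nullary symbols embeds in a locally compact Polish algebra $\M$ which has an alter ego yielding a duality on $\ISP(\M)$.
\end{coro}

\begin{proof}
Form $\N$ by adjoining two elements $u$ and $v$ to the given algebra. An operation takes the value $v$ if some argument is $v$, and otherwise takes the value $u$ if some argument is $u$. The constant maps with values $u$ and $v$ are homomorphisms.

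Let $g$ be $1$-local and satisfy \eqref{eq:poly}. If a parameter occurs in $t$, then taking $e$ constantly $v$ shows that $g$ is constantly $v$. This contradicts locality at the homomorphism which is constantly $u$. So no parameter occurs, and $g$ is an evaluation. Thus $(\mathrm P_1)$ holds, and the restricted product used in Theorem~\ref{thm:single} contains a copy of $\N$.
\end{proof}

\subsection*{Implication algebras}

The two-element implication algebra $\two=(\{0,1\};\to)$ satisfies (U), since $a\to a$ forms a one-element subalgebra. It generates a congruence-distributive variety~\cite{Mit}. By Theorem~\ref{thm:strong}, $\ISP(\two)$ has a strong duality based on a locally compact Polish algebra. We now show that neither of the two simpler kinds of locally compact space will do. Here and in Proposition~\ref{prop:three} we adapt the ghost element method of~\cite{CD98} and the cardinality argument of~\cite{DILM}.

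\begin{prop}\label{prop:imp}
The class $\ISP(\two)$ has no single-sorted natural duality based on a compact algebra or on a discrete algebra.
\end{prop}

\begin{proof}
Let $\M$ be compact or discrete, with $\ISP(\M)=\ISP(\two)$. Regard $\M$, without its topology, as a subalgebra of a power of $\two$, and compute order and meets in that power. The condition $u\land v\leq w$ is equivalent to the equation $u\to(v\to w)=w\to w$, so it defines a closed subset of $M^3$.

Choose a set $S$ with $|S|>|M|+\aleph_0$. Let $\A$ be the algebra of non-empty subsets of $S$, with $a\to b=(S\setminus a)\cup b$, and write $a_s=\{s\}$. For $x\in\D(\A)$ we have
\begin{equation}\label{eq:imp}
x(a_s)\land x(a_{s'})\leq x(a)\qquad(s\neq s',\ a\in A).
\end{equation}
Hence $\mu(x)=x(a_s)\land x(a_{s'})$ does not depend on the choice of distinct $s$ and $s'$. We claim that $\mu$ is a continuous map into $M$ and a pointwise limit of evaluations.

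Let $\M$ be discrete. For any finite subset of $\D(\A)$ there are distinct $s$ and $s'$ such that $x(a_s)=x(a_{s'})$ for every $x$ in that subset. There $\mu$ agrees with evaluation at $a_s$. Also $\mu$ is continuous, because it depends on only two coordinates.

Let $\M$ be compact, and let $\alpha(x)$ be the limit of $x(a_s)$ along a fixed non-principal ultrafilter on~$S$. Taking limits in \eqref{eq:imp}, first in $s'$ and then in $s$, gives $\alpha(x)\leq x(a)$ for every $a$. Taking $a$ to be a singleton and passing to the limit gives $\mu(x)\leq\alpha(x)$. So $\alpha=\mu$. For fixed $s\neq s'$, the graph of $\mu$ is defined by the closed conditions
\[
m\leq x(a_s),\qquad m\leq x(a_{s'}),\qquad x(a_s)\land x(a_{s'})\leq m.
\]
Since $M$ is compact, $\mu$ is continuous. This proves the claim.

The relations of an alter ego and the graphs of its operations are closed. So $\mu$ is a morphism for every alter ego. Finally, let $a\in A$ and $s\in a$. Compose the projection $\A\to\two$ at $s$ with an embedding $f\colon\two\to\M$, and call the result $x$. Then $x(a)=f(1)$ and $\mu(x)=f(0)$. Thus $\mu\neq e_{\A}(a)$ for every $a\in A$.
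\end{proof}

\subsection*{A quasivariety for which one sort is not enough}

Theorem~\ref{thm:multi} has no hypotheses, but the condition in Theorem~\ref{thm:single} can fail even for a very small algebra.

\begin{prop}\label{prop:three}
Let $\N$ be the algebra on $\{0,1,2\}$ whose operations are all the binary operations with values in $\{0,1\}$. Then $\ISP(\N)$ has no single-sorted natural duality based on any Hausdorff topological algebra.
\end{prop}

\begin{proof}
An endomorphism of $\N$ fixes $0$ and $1$ and preserves the characteristic function of $\{2\}$, so it is the identity. Hence the constant map $g\colon\CA(\A,\N)\to N$ with value $2$ is polynomial, for every~$\A$.

Given $\kappa$, choose a set $S$ with $|S|>\kappa$. Let $a_s\in N^S$ take the value $0$ at $s$ and $2$ elsewhere. Then $A=\{0,1\}^S\cup\{\,a_s\mid s\in S\,\}$ is the universe of a subalgebra $\A$ of $\N^S$. Let $y\in\CA(\A,\N)$. The characteristic function of $\{1\}$ sends $a_s$ to $0$, so $y(a_s)\neq1$. For $s\neq s'$, the characteristic function of $\{(0,0)\}$ sends $(a_s,a_{s'})$ to $0$, so $y(a_s)$ and $y(a_{s'})$ are not both $0$.

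Thus $y(a_s)=2$ for all but at most one $s$, and it follows that $g$ is $\kappa$-local. The coordinate projections show that $g$ is not an evaluation. So $(\mathrm P_\kappa)$ fails for every $\kappa$, and Theorem~\ref{thm:single} applies.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

For a finite dualising object, continuity of a morphism $\alpha\colon\D(\A)\to\MT$ says that $\alpha$ depends on finitely many elements of $\A$. A term condition such as near unanimity is then needed to turn local interpolation into a single element. With the topologies constructed here, continuity says more: it bounds the elements from which the interpolation can be carried out. In Section~\ref{sec:multi} closedness also says more, since every homomorphism into a base sort is a limit of finite tuples from any separating family. The use of convergence between maps into different structures is reminiscent of Makkai's duality for first-order logic~\cite{Makkai}, though we use none of that theory.

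Our results do not settle the Dualisability Problem in its classical form, which asks for a finite alter ego. Our dual spaces are usually not compact, and a finite algebra usually has an infinite dual. For explicit calculations of the kind made in \cite[Section~8]{CP}, a finite duality remains preferable when there is one. We have also left open the characterisation of the classes which have a \emph{strong} single-sorted duality. In particular, we do not know whether every finite group generates such a class.

\begin{thebibliography}{99}

\bibitem{AP} M. Abbadini and A. P\v renosil, \emph{Duality for finitely valued algebras}, arXiv:2505.11490.

\bibitem{BKR} M. Barr, J.\,F. Kennison and R. Raphael, \emph{Isbell duality}, Theory Appl. Categ. \textbf{20} (2008), 504--542.

\bibitem{CP} L.\,M. Cabrer and H.\,A. Priestley, \emph{Distributive bilattices from the perspective of natural duality theory}, arXiv:1308.4495.

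\bibitem{CD98} D.\,M. Clark and B.\,A. Davey, \emph{Natural Dualities for the Working Algebraist}, Cambridge University Press, 1998.

\bibitem{DHP} B.\,A. Davey, M. Haviar and H.\,A. Priestley, \emph{Piggyback dualities revisited}, Algebra Universalis \textbf{76} (2016), 245--285.

\bibitem{DHM} B.\,A. Davey, L. Heindorf and R. McKenzie, \emph{Near unanimity: an obstacle to general duality theory}, Algebra Universalis \textbf{33} (1995), 428--439.

\bibitem{DILM} B.\,A. Davey, P.\,M. Idziak, W.\,A. Lampe and G.\,F. McNulty, \emph{Dualizability and graph algebras}, Discrete Math. \textbf{214} (2000), 145--172.

\bibitem{DP87} B.\,A. Davey and H.\,A. Priestley, \emph{Generalized piggyback dualities and applications to Ockham algebras}, Houston J. Math. \textbf{13} (1987), 151--198.

\bibitem{DW83} B.\,A. Davey and H. Werner, \emph{Dualities and equivalences for varieties of algebras}, Contributions to Lattice Theory (Szeged, 1980), North-Holland, 1983, pp.~101--275.

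\bibitem{DWil} B.\,A. Davey and R. Willard, \emph{The dualisability of a quasi-variety is independent of the generating algebra}, Algebra Universalis \textbf{45} (2001), 103--106.

\bibitem{Haviar} M. Haviar, \emph{On selected developments in the theory of natural dualities}, arXiv:1912.12901.

\bibitem{Jackson} M. Jackson, \emph{Natural dualities, nilpotence and projective planes}, arXiv:1406.3455.

\bibitem{Jon} B. J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{Makkai} M. Makkai, \emph{Stone duality for first order logic}, Adv. Math. \textbf{65} (1987), 97--170.

\bibitem{Mit} A. Mitschke, \emph{Implication algebras are $3$-permutable and $3$-distributive}, Algebra Universalis \textbf{1} (1971), 182--186.

\bibitem{Moore} M. Moore, \emph{Naturally dualizable algebras omitting types $1$ and $5$ have a cube term}, arXiv:1403.7677.

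\bibitem{PT} H.-E. Porst and W. Tholen, \emph{Concrete dualities}, Category Theory at Work (Bremen, 1990), Heldermann, 1991, pp.~111--136.

\bibitem{QS} R. Quackenbush and Cs. Szab\'o, \emph{Nilpotent groups are not dualizable}, J. Aust. Math. Soc. \textbf{72} (2002), 173--179.

\bibitem{Sz} Cs. Szab\'o, \emph{$Z_8$ is not dualizable}, arXiv:math/9709232.

\end{thebibliography}

\end{document}
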